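\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BT}{{BT_{\frac12}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Singular times of Navier--Stokes flows]{The size of the set of singular times for the Navier--Stokes equations and the Navier--Stokes inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
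\keywords{singular time, Leray--Hopf solution, Navier--Stokes inequality, gap sum, Hausdorff measure}
\subjclass{35Q30, 35B44, 28A78}

\begin{abstract}
Leray proved that the singular times of a weak solution of the three-dimensional Navier--Stokes equations form a null set whose gaps have summable square roots of lengths. We find a strictly stronger condition, which holds for all Leray--Hopf solutions and for all weak solutions of Scheffer's Navier--Stokes inequality. For the inequality, this condition characterizes the compact sets of singular times. Consequently, in both classes the singular times have zero Hausdorff measure for the gauge $\tau^{1/2}(\log\frac1\tau)^{5/2}$. For the inequality, the exponents $\frac12$ and $\frac52$ are optimal, and every sequence of gap lengths allowed by Leray's theorem occurs.
\end{abstract}

\maketitle

\section{Introduction}
Let $u$ be a divergence-free vector field on $\R^3\times(0,\infty)$ from the \emph{energy class}, i.e., $u\in L^\infty(0,\infty;L^2(\R^3))$ and $\nabla u\in L^2(\R^3\times(0,\infty))$. We denote by
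$$p:=(-\Delta)^{-1}\dv\dv(u\otimes u)$$
its \emph{pressure} and by
$$\Sigma(u):=\{t>0:\ u\notin L^\infty(\R^3\times(t-\ep,t+\ep))\ \text{for each}\ 0<\ep<t\}$$
its set of \emph{singular times}. The field $u$ is a \emph{Leray--Hopf solution} if it solves the Navier--Stokes equations $\partial_tu+u\cdot\nabla u+\nabla p=\Delta u$ in distributions and satisfies the strong energy inequality \eqref{sei}. It is a \emph{weak solution of the Navier--Stokes inequality} (an \emph{NSI solution}) if, in distributions,
\begin{equation}\label{nsi}
\partial_t|u|^2\le\Delta|u|^2-2|\nabla u|^2-\dv\big((|u|^2+2p)u\big).
\end{equation}
The second class contains the suitable weak solutions of the equations, and it is the class in which the partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN} is actually proved (see \cite{Oz2}, \cite{OzB}).

For a compact $K\subset\R$, let $G_{1/2}(K)$ be the sum of $|I|^{1/2}$ over the \emph{gaps} $I$ of $K$ (the bounded components of $\R\setminus K$). Following \cite{RZ}, we call $K$ a \emph{$\BT$ set} if it has measure zero and this sum is finite. In this language, Leray's structure theorem (\cite{Le}, see also \cite{OP}) says that $\Sigma(u)\cap[\ep,\infty)$ is a $\BT$ set for each Leray--Hopf solution $u$ and each $\ep>0$. It follows that $\HH^{1/2}(\Sigma(u))=0$ (Scheffer \cite{Sc1}); for the Minkowski dimension see \cite{RS}. For suitable weak solutions, logarithmic refinements of \cite{CKN} were obtained by Choe and Lewis \cite{CL} and by Lei and Ren \cite{LR}. The latter gives, after projection to the time axis, that $\Sigma(u)$ is null for the gauge $\tau^{1/2}\log\frac1\tau$.

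In the opposite direction, Scheffer \cite{Sc2}, \cite{Sc3} constructed NSI solutions which blow up on sets of dimension arbitrarily close to $1$. So the dimension bound of \cite{CKN} is optimal in this class. These examples, as well as their later versions by O\.za\'nski \cite{Oz1}, \cite{Oz2}, have only one singular time. The solutions with many singular times obtained by convex integration \cite{BCV} are not Leray--Hopf solutions. As far as we know, it has remained open which sets of singular times are possible for NSI solutions, and in particular whether the exponent $\frac12$ of Leray and Scheffer is optimal for them.

To state the answer, we associate with a compact set $\emptyset\ne K\subset\R$ the quantity
\begin{equation}\label{T}
T(K):=\sup_\sigma\sum_J\sigma(J)^{3/5}|J|^{1/5},
\end{equation}
where $\sigma$ runs over the Borel probability measures on $K$ and $J$ over the dyadic intervals of length at most $1$. If $T(K)<\infty$, then $K$ is a $\BT$ set (Lemma~\ref{chain}), but not conversely (Remark~\ref{strict}).

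\begin{theorem}\label{char}
For a compact set $\emptyset\ne K\subset(0,\infty)$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $K=\Sigma(u)$ for some NSI solution $u$.
\item[(ii)] $K\subset\Sigma(u)$ for some NSI solution $u$.
\item[(iii)] $T(K)<\infty$.
\end{enumerate}
\end{theorem}

The necessity of (iii) holds also for the equations, with no assumption of suitability. This strengthens Leray's theorem.

\begin{theorem}\label{LH}
If $u$ is a Leray--Hopf solution, then $T(K)<\infty$ for each compact set $\emptyset\neq K\subset\Sigma(u)$.
\end{theorem}

In terms of Hausdorff measures we obtain the following dichotomy.

\begin{theorem}\label{gauge}
Let $\omega$ be a concave gauge function and
$$I_\omega:=\int_0^1\left(\frac{\sqrt\tau}{\omega(\tau)}\right)^{2/5}\frac{d\tau}\tau .$$
\begin{enumerate}
\item[(i)] If $I_\omega=\infty$, then $\HH^\omega(\Sigma(u))=0$ for each Leray--Hopf solution and each NSI solution $u$.
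\item[(ii)] If $I_\omega<\infty$, then $\HH^\omega(\Sigma(u))>0$ for some NSI solution $u$.
\end{enumerate}
\end{theorem}

If $\omega(\tau)=\tau^{1/2}(\log\frac1\tau)^a$ near $0$, then (i) applies for $a\le\frac52$ and (ii) for $a>\frac52$. In particular, the singular times of an NSI solution can have Hausdorff dimension $\frac12$.

The improvement of Leray's theorem concerns only the positions of the gaps. For NSI solutions, nothing more can be said about their lengths.

\begin{theorem}\label{lengths}
Positive numbers $a_1\ge a_2\ge\dots$ are the lengths of the gaps of $\Sigma(u)$ for some NSI solution $u$ with compact $\Sigma(u)$ if and only if $\sum\sqrt{a_n}<\infty$.
\end{theorem}

Our examples solve the inequality only. We make no claim about the existence of singular solutions of the equations.

The form of Theorem~\ref{char} is taken from Rataj and Zaj\'\i\v cek \cite{RZ}, who showed that $\BT$ sets describe the size of the sets of critical values of planar distance functions. There, each gap $I$ uses up an amount $|I|^{1/2}$ of a finite resource (the length of the curves carrying the critical points), and a construction going back to Ferry \cite{Fe} realizes a given set by spending just this amount on each gap. Here the resource is kinetic energy, and the new feature is that it decays while it waits to be used. Heuristically, an energy $E$ which is to be concentrated within a time $\tau$ has to be kept at a length scale $r$ with $r^{5/2}E^{-1/2}\le\tau$. Viscosity then removes an amount of order $E\tau r^{-2}\ge E^{3/5}\tau^{1/5}$. So the gap sum is replaced by a nonlinear analogue, which we call a budget (Definition~\ref{budget}).

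To obtain a budget from a solution, we use the energies of the level sets of $|u|$, as did Vasseur \cite{Va}. To obtain a solution from a budget, we show that a controlled version of the dyadic model of Katz and Pavlovi\'c \cite{KP} can be embedded in the Navier--Stokes inequality (for an embedding of a dyadic cascade in an averaged equation, see Tao \cite{Ta}). The use of axisymmetric fields with prescribed modulus, of the pressure created by a distant part of the flow, and of rapid switching in time is due to Scheffer \cite{Sc2}. The point of our construction is that energy passes from one scale to the next with a loss of viscous order only.

Section~2 contains the facts on budgets (Subsection~2.2), on axisymmetric fields (Subsection~2.3) and on weak solutions (Subsection~2.4). The necessity of the condition $T(K)<\infty$ is proved in Section~3, and its sufficiency in Section~4.

\section{Preliminaries}

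\subsection{Basic definitions}
We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $\|\cdot\|_q$ for the norm of $L^q(\R^3)$. If $J$ is an interval, then $|J|$ is its length and $cJ$ is the concentric open interval of length $c|J|$.

The \emph{dyadic intervals of generation} $n\ge0$ are the intervals $[i2^{-n},(i+1)2^{-n})$, $i\in\Z$. For a compact $\emptyset\neq K\subset\R$, let $\DD_n(K)$ be the family of those which meet $K$, and let $N_n(K)$ be their number. The \emph{children} of $J\in\DD_n(K)$ are the members of $\DD_{n+1}(K)$ contained in $J$. They form a set $\CC(J)$ with one or two elements.

A \emph{gauge function} is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$, and $\HH^\omega$ is the corresponding Hausdorff measure. By Frostman's lemma (see \cite[Section~II]{Ca}), a compact set $K\subset\R$ has $\HH^\omega(K)>0$ if and only if it carries a probability measure $\sigma$ such that $\sigma(I)\le C\omega(|I|)$ for some $C$ and all intervals $I$.

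Let $Q:=\nabla\Delta^{-1}\dv$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradients. It is bounded on $L^q$ for $1<q<\infty$, and $\|Qg\|_{BMO}\lesssim\|g\|_\infty$. The sharp function theorem of Fefferman and Stein \cite{FS} gives
\begin{equation}\label{bmo}
\|g\|_6\lesssim\|g\|_2^{1/3}\|g\|_{BMO}^{2/3},\qquad g\in L^2\cap BMO .
\end{equation}

\subsection{Gap sums and budgets}
In this subsection, $K\subset\R$ is a nonempty compact set.

\begin{definition}\label{budget}
Let $c>0$ and $n_0\ge0$. A \emph{$c$-budget for $K$ starting at generation $n_0$} is a function $E:\bigcup_{n\ge n_0}\DD_n(K)\to(0,\infty)$ such that, for all $J$,
\begin{equation}\label{bud}
E(J)\ge\sum_{J'\in\CC(J)}E(J')+c\,E(J)^{3/5}|J|^{1/5}.
\end{equation}
\end{definition}

Note that \eqref{bud} implies
\begin{equation}\label{low}
E(J)\ge c^{5/2}|J|^{1/2}.
\end{equation}

\begin{lemma}\label{equiv}
If $K$ has a $c$-budget for some $c$ and $n_0$, then $T(K)<\infty$. If $T(K)<\infty$, then $K$ has a $c$-budget for every $c$ and $n_0$.
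\end{lemma}
\begin{proof}
Let $E$ be a $c$-budget and $\sigma$ a probability measure on $K$. By \eqref{bud} and the concavity of $x^{2/5}$,
$$E(J)^{2/5}\ge\Big(\sum_{J'\in\CC(J)}E(J')\Big)^{2/5}+\tfrac25c\,|J|^{1/5}.$$
Multiply by $\sigma(J)^{3/5}$ and use H\"older's inequality. For $S(J):=\sigma(J)^{3/5}E(J)^{2/5}$ we get
$$S(J)\ge\sum_{J'\in\CC(J)}S(J')+\tfrac25c\,\sigma(J)^{3/5}|J|^{1/5}.$$
Hence the generations $n\ge n_0$ contribute at most $\frac5{2c}\sum_{J\in\DD_{n_0}(K)}E(J)^{2/5}$ to the sum in \eqref{T}. Only finitely many other dyadic intervals meet $K$, and so $T(K)<\infty$.

Now let $T(K)<\infty$. For a dyadic $J$ meeting $K$, let $t(J)$ be the supremum of $\sum_{J'\subset J}\sigma(J')^{3/5}|J'|^{1/5}$ over the probability measures $\sigma$ on $K\cap J$. Then $0<t(J)\le T(K)$. Mixing almost optimal measures of the children $J'$ with weights proportional to $t(J')^{5/2}$, we obtain
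$$t(J)\ge|J|^{1/5}+\Big(\sum_{J'\in\CC(J)}t(J')^{5/2}\Big)^{2/5}.$$
Therefore $\sum_{J'\in\CC(J)}t(J')^{5/2}\le t(J)^{3/2}\big(t(J)-|J|^{1/5}\big)$, which means that $E:=(ct)^{5/2}$ is a $c$-budget.
\end{proof}

\begin{lemma}\label{chain}
Put $b_n:=2^{-n/2}N_n(K)$. Each of the following conditions implies the next one:
$$\sum b_n^{2/5}<\infty;\qquad T(K)<\infty;\qquad\sum b_n<\infty;\qquad K\ \text{is a}\ \BT\ \text{set}.$$
\end{lemma}
\begin{proof}
By H\"older's inequality, generation $n$ contributes at most $b_n^{2/5}$ to the sum in \eqref{T}. This proves the first implication. If $E$ is a $1$-budget starting at generation $0$, then $E(J)-\sum_{J'\in\CC(J)}E(J')\ge|J|^{1/2}$ by \eqref{bud} and \eqref{low}. Summing over $J$, we get the second implication.

Finally, let $\sum b_n<\infty$. Then $2^{-n}N_n(K)\to0$, so $K$ is null. To a gap $I$ with $|I|\le1$ assign the dyadic interval $J$ which contains its left endpoint and satisfies $|I|/2<|J|\le|I|$. This assignment is injective, so these gaps contribute at most $\sqrt2\sum b_n$ to $G_{1/2}(K)$. There are only finitely many other gaps.
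\end{proof}

\begin{lemma}\label{cantor}
Let $\omega$ be a concave gauge function.
\begin{enumerate}
\item[(i)] If $I_\omega=\infty$ and $T(K)<\infty$, then $\HH^\omega(K)=0$.
\item[(ii)] There is a compact set $K_\omega\subset[1,2]$ such that $\HH^\omega(K_\omega)>0$ and $N_n(K_\omega)\le2\omega(1)/\omega(2^{-n})$ for all $n$. If $I_\omega<\infty$, then $T(K_\omega)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\omega$ is monotone, $I_\omega$ is finite if and only if $\sum_n(2^{-n/2}/\omega(2^{-n}))^{2/5}$ is. If $\HH^\omega(K)>0$, take $\sigma$ and $C$ from Frostman's lemma. Then $\sum_{J\in\DD_n(K)}\sigma(J)^{3/5}\ge(C\omega(2^{-n}))^{-2/5}$, and (i) follows.

Put $m_n:=\lfloor\log_2(\omega(1)/\omega(2^{-n}))\rfloor$. Then $m_0=0$ and, by concavity, $m_n-m_{n-1}\in\{0,1\}$. Let
$$K_\omega:=\Big\{1+\sum_{n\ge1}\ep_n2^{-n}:\ \ep_n\in\{0,\,m_n-m_{n-1}\}\Big\}.$$
This set is covered by the closures of $2^{m_n}$ dyadic intervals of generation $n$, which gives the bound for $N_n$. Let $\sigma$ be the measure obtained by choosing the digits independently and uniformly. An interval $I$ with $2^{-n-1}<|I|\le2^{-n}$ meets at most three of these closures. So $\sigma(I)\le3\cdot2^{-m_n}\le12\,\omega(|I|)/\omega(1)$, and $\HH^\omega(K_\omega)>0$. The last assertion follows from Lemma~\ref{chain}.
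\end{proof}

\begin{remark}\label{strict}
Let $\omega(\tau)=\tau^{1/2}(\log\frac1\tau)^{5/2}$ near $0$. Then $K_\omega$ is a $\BT$ set by Lemma~\ref{chain}, while $T(K_\omega)=\infty$ by Lemma~\ref{cantor}. On the other hand, Lemma~\ref{chain} shows that $T(K)<\infty$ whenever the upper Minkowski dimension of $K$ is less than $\frac12$.
\end{remark}

\begin{lemma}\label{mono}
Let $a_1\ge a_2\ge\dots>0$ and $\sum\sqrt{a_n}<\infty$. Put $t_n:=1+\sum_{i<n}a_i$ for $1\le n\le\infty$, and $K:=\{t_n:\ 1\le n\le\infty\}$. Then $T(K)<\infty$.
\end{lemma}
\begin{proof}
Since $x^{3/5}$ is subadditive, finitely many points do not affect the finiteness of $T$. So we can suppose that $a_1\le1$. For $m\ge0$, let $K_m:=\{t_n:\ 2^{-m-1}<a_n\le2^{-m}\}$ and let $n_m$ be its cardinality. Then $B:=\sum n_m2^{-m/2}<\infty$. The set $K_m$ has diameter at most $n_m2^{-m}$ and lies within distance $B2^{-m/2}$ of $t_\infty$.

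Fix a generation $j$, and call $K_m$ short if $n_m2^{-m}\le2^{-j}$. Distinguishing $m<2j$ and $m\ge2j$, we see that $t_\infty$ and all short sets together meet at most $4j+B+2$ dyadic intervals of generation $j$. Any other $K_m$ meets at most $3n_m\min(1,2^{j-m})$ of them. By subadditivity and H\"older's inequality, each probability measure $\sigma$ on $K$ satisfies
$$\sum_{J\in\DD_j(K)}\sigma(J)^{3/5}\le(4j+B+2)^{2/5}+\sum_m\sigma(K_m)^{3/5}\big(3n_m\min(1,2^{j-m})\big)^{2/5}.$$
Multiply by $2^{-j/5}$ and sum over $j$. The first terms give a convergent series. The others give at most a constant multiple of $\sum_m\sigma(K_m)^{3/5}(n_m2^{-m/2})^{2/5}\le B^{2/5}$.
\end{proof}

\subsection{Axisymmetric fields and their pressure}
We use cylindrical coordinates $(\rho,\vt,x_3)$ with the orthonormal frame $e_\rho,e_\vt,e_3$. A set, function or field is \emph{axisymmetric} if it is invariant under the rotations about the $x_3$-axis. Let $\PP$ be the space of smooth axisymmetric divergence-free fields $v$ with $v\cdot e_\vt=0$ whose support is compact and misses the axis. For example, $\nabla\psi\times\nabla\vt\in\PP$ if $\psi$ is a smooth axisymmetric function with such a support.

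Let $\Phi(x):=(4\pi|x|)^{-1}$. For a smooth compactly supported tensor field $S$ put $p[S]:=\Phi*\dv\dv S$, and for $v\in\PP$ put
$$q(v):=p\big[v\otimes v-|v|^2e_\vt\otimes e_\vt\big].$$
The map $q$ is quadratic, and $q(y+z)=q(y)+q(z)$ if $y,z$ have disjoint supports.

Suppose that $v\in\PP$, that $h\ge|v|^2$ is axisymmetric, and that the field
\begin{equation}\label{uvh}
u[v,h]:=v+s\,e_\vt,\qquad s:=\sqrt{h-|v|^2},
\end{equation}
is smooth and compactly supported. Then $u=u[v,h]$ is divergence-free and $|u|^2=h$. The function $\dv\dv\big(s(v\otimes e_\vt+e_\vt\otimes v)\big)$ is axisymmetric and odd under the reflections in planes containing the axis, so it vanishes. Thus the pressure of $u$ is axisymmetric and
\begin{equation}\label{press}
p=p[h\,e_\vt\otimes e_\vt]+q(v),\qquad u\cdot\nabla(h+2p)=v\cdot\nabla(h+2p).
\end{equation}
Further, wherever $s>0$ and $\rho>0$,
\begin{equation}\label{grad}
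|\nabla u|^2=|\nabla v|^2+|\nabla s|^2+s^2\rho^{-2}.
\end{equation}

\begin{lemma}\label{span}
Let $x_0$ be a point off the axis, and let $O\ne\emptyset$ be an open axisymmetric set whose closure misses $x_0$ and the axis. Then there are $z_1,z_2\in\PP$ supported in $O$ such that $\nabla q(z_1)(x_0)$ and $\nabla q(z_2)(x_0)$ are linearly independent.
\end{lemma}
\begin{proof}
All the gradients in question are orthogonal to $e_\vt(x_0)$. So, if the lemma fails, there is a unit vector $d\perp e_\vt(x_0)$ such that $d\cdot\nabla q(z)(x_0)=0$ for each $z\in\PP$ supported in $O$. Let $g$ be the average of the function $x\mapsto d\cdot\nabla\Phi(x_0-x)$ over the rotations about the axis. It is locally integrable, tends to $0$ at infinity, and is harmonic off the circle $C$ described by $x_0$. Our assumption says that
$$\int\big(D^2g(z,z)-|z|^2D^2g(e_\vt,e_\vt)\big)\,dx=0$$
for all such $z$.

Take $z=n^{-1}\nabla(\chi\sin n\rho)\times\nabla\vt$ and $z=n^{-1}\nabla(\chi\sin nx_3)\times\nabla\vt$, with an arbitrary axisymmetric $\chi\in C_c^\infty(O)$, and let $n\to\infty$. We obtain
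$$D^2g(e_3,e_3)=D^2g(e_\vt,e_\vt)=D^2g(e_\rho,e_\rho)\quad\text{in}\ O.$$
The sum of these three quantities is $0$. Hence $\partial_3^2g=0$ in $O$ and, by analyticity, in $\R^3\setminus C$. So $g$ is affine, and therefore zero, on each vertical line which misses $C$. But $\int g\,\Delta\chi\,dx=-d\cdot\nabla\chi(x_0)$ for each axisymmetric test function $\chi$, and this need not vanish. This is a contradiction.
\end{proof}

\subsection{Some facts about weak solutions}
The strong energy inequality reads
\begin{equation}\label{sei}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\le\|u(s)\|_2^2\quad\text{for almost all $s$ and all $t>s$.}
\end{equation}
In this subsection and in Section~3, $u$ is either a Leray--Hopf solution or an NSI solution. We need only one result of the regularity theory.

\begin{fact}\label{serrin}
If $I\subset(0,\infty)$ is an open interval and $u\in L^\infty(I;L^{7/2}(\R^3))$, then $I\cap\Sigma(u)=\emptyset$.
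\end{fact}

For Leray--Hopf solutions this is a case of the Leray--Prodi--Serrin criterion (see \cite{OP}, \cite{RRS}). For NSI solutions it follows from the first $\ep$-regularity theorem of \cite{CKN} (see \cite{OzB} for its proof in this class). By that theorem, if
$$r^{-2}\int_{t-r^2}^t\int_{B(x,r)}\big(|u|^3+|p|^{3/2}\big)$$
is less than an absolute constant, then $|u|\lesssim1/r$ almost everywhere in $B(x,r/2)\times(t-r^2/4,t)$. Under our assumption this quantity is $O(r^{3/7})$, uniformly in $x$ and $t$.

For almost all $t$ we have $u(t)\in H^1$ and $\nabla p=-Q(u\cdot\nabla u)$. Hence
\begin{equation}\label{32}
\|u\cdot\nabla u\|_{3/2}+\|\nabla|u|^2\|_{3/2}+\|\nabla p\|_{3/2}\lesssim\|u\|_6\|\nabla u\|_2\lesssim\|\nabla u\|_2^2,
\end{equation}
and $\int u\cdot\nabla p\,dx=0$.

Fix a smooth convex function $\beta$ with $\beta=0$ on $[0,1]$ and $\beta'=1$ on $[4,\infty)$. For $k\in\Z$ put $\beta_k(h):=4^k\beta(4^{-k}h)$ and
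$$X_k(t):=\int\beta_k(|u|^2)\,dx,\qquad P_k(t):=-\int\beta_k'(|u|^2)\,u\cdot\nabla p\,dx .$$

\begin{lemma}\label{trunc}
We have $P_k\in L^1(0,\infty)$ and, in distributions on $(0,\infty)$,
$$X_k'+2\int\beta_k'(|u|^2)|\nabla u|^2\,dx\le2P_k .$$
\end{lemma}
\begin{proof}
In this proof, $C$ may depend on $k$ and $u$. Write $h:=|u|^2$. We have $P_k=\int(1-\beta_k'(h))u\cdot\nabla p\,dx$. The field $(1-\beta_k'(h))u$ is bounded in $L^2\cap L^\infty$, hence in $L^3$, so $P_k\in L^1$ by \eqref{32}. Let the subscript $\ep$ denote mollification in $x$ with the kernel $\ep^{-3}\kappa(x/\ep)^2$, where $\kappa\in C_c^\infty(B(0,1))$ and $\int\kappa^2=1$.

Suppose first that $u$ is a Leray--Hopf solution. Put $\Psi(\xi):=|\xi|^2-\beta_k(|\xi|^2)$ for $\xi\in\R^3$. The mollified equations give
$$\frac d{dt}\int\Psi(u_\ep)=-\sum_i\int D^2\Psi(u_\ep)(\partial_iu_\ep,\partial_iu_\ep)-\int D\Psi(u_\ep)\cdot(u\cdot\nabla u+\nabla p)_\ep .$$
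Since $D\Psi$ is smooth, compactly supported and vanishes at $0$, the right-hand side is bounded by $C\|\nabla u\|_2^2$. So we can let $\ep\to0$ by dominated convergence. We have $\int u\cdot\nabla\Psi(u)=0$ and, since $\beta_k''\ge0$, also $\sum_iD^2\Psi(u)(\partial_iu,\partial_iu)\le2(1-\beta_k'(h))|\nabla u|^2$. Thus
$$\frac d{dt}\int\Psi(u)\ge-2\int(1-\beta_k'(h))|\nabla u|^2-2P_k .$$
It remains to subtract this from $\frac d{dt}\|u\|_2^2\le-2\|\nabla u\|_2^2$, which follows from \eqref{sei}.

Now let $u$ be an NSI solution and put $b:=h+2p$. We mollify \eqref{nsi} in $x$ and multiply by $\beta_k'(h_\ep)\ge0$ (this is justified by an auxiliary mollification in $t$). Since $\int\beta_k'(h_\ep)\Delta h_\ep\le0$ and $\int\dv(bu)_\ep=0$, we get
$$\frac d{dt}\int\beta_k(h_\ep)+2\int\beta_k'(h_\ep)(|\nabla u|^2)_\ep\le\int(1-\beta_k'(h_\ep))\dv(bu)_\ep=:R_\ep(t).$$
For almost all $t$ we have $\dv(bu)=u\cdot\nabla b\in L^1$, so $R_\ep(t)\to\int(1-\beta_k'(h))u\cdot\nabla b=2P_k(t)$. It suffices to find an integrable majorant of $R_\ep$.

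Since $\dv u=0$, the value $\dv(bu)_\ep(x)$ does not change if we subtract from $b$ its mean $\bar b$ over $B(x,\ep)$. Using $|\nabla\kappa^2|\le C|\kappa|$ and the Cauchy--Schwarz and Sobolev--Poincar\'e inequalities, we obtain
\begin{align*}
|\dv(bu)_\ep(x)|&\le\frac C\ep\,h_\ep(x)^{1/2}\Big(\ep^{-3}\int_{B(x,\ep)}|b-\bar b|^2\Big)^{1/2}\\
&\le C\,h_\ep(x)^{1/2}\Big(\ep^{-3}\int_{B(x,\ep)}|\nabla b|^{3/2}\Big)^{2/3}.
\end{align*}
The function $(1-\beta_k'(h_\ep))h_\ep^{1/2}$ is bounded in $L^2\cap L^\infty$. So H\"older's inequality and \eqref{32} give $|R_\ep|\le C\|\nabla b\|_{3/2}\le C\|\nabla u\|_2^2$.
\end{proof}

\section{Results on smallness}

We split the dissipation according to the size of the velocity. For $k\in\Z$ put
$$D_k(t):=\int_{\{2^k<|u|\le2^{k+1}\}}|\nabla u|^2\,dx,\qquad Y_k(t):=\int_{\{|u|>2^k\}}|u|^2\,dx,$$
$$M_k:=\sum_{j<k}4^{j-k}D_j+\sum_{j\ge k}2^{(k-j)/3}D_j,\qquad H_k:=\sum_{i\ge k}M_i .$$
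Directly from the definitions,
\begin{equation}\label{elem}
\tfrac34Y_{k+2}\le X_k\le Y_k,\qquad M_{k-1}\le4M_k,\qquad H_k\lesssim M_k+\sum_{j>k}D_j\lesssim\|\nabla u\|_2^2 .
\end{equation}
Call $t$ a \emph{good time} if $u(t)\in H^1$ and $t$ is a Lebesgue point of all $X_k$. Almost every time is good.

\begin{lemma}\label{flux}
At good times,
\begin{equation}\label{YM}
Y_k\lesssim2^{-4k}M_k^3 .
\end{equation}
Further, there is an absolute constant $C$ such that, for good times $s<t$,
\begin{equation}\label{bal}
X_k(t)+2\int_s^t\sum_{j>k}D_j\le X_k(s)+C\int_s^t(2^kY_k)^{1/3}M_k .
\end{equation}
\end{lemma}
\begin{proof}
Let $V_j$ be the volume of $\{|u|>2^j\}$. The Sobolev inequality applied to $\min((|u|-2^{j-1})_+,2^{j-1})$ gives
\begin{equation}\label{sob}
4^jV_j^{1/3}\lesssim D_{j-1}.
\end{equation}
Hence $Y_k\lesssim\sum_{j\ge k}4^jV_j\lesssim\sum_{j\ge k}2^{-4j}2^{j-k}M_k^3$, which is \eqref{YM}.

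By Lemma~\ref{trunc}, it remains to show that $|P_k|\lesssim(2^kY_k)^{1/3}M_k$. Put $w:=\beta_k'(|u|^2)u$, so that
$$P_k=\int Qw\cdot(u\cdot\nabla u)\,dx .$$
We have $\|Qw\|_2\le Y_k^{1/2}$. Since $Qw=Q(w-u)$ and $|w-u|\le2^{k+1}$, \eqref{bmo} gives $\|Qw\|_6\lesssim2^{2k/3}Y_k^{1/6}$.

The part of the integral over $\{|u|\le2^k\}$ is at most
$$Y_k^{1/2}\Big(\sum_{j<k}4^{j+1}D_j\Big)^{1/2}\lesssim2^kY_k^{1/2}M_k^{1/2}\lesssim(2^kY_k)^{1/3}M_k,$$
where we used \eqref{YM}. For $j\ge k$, we have $V_j\le4^{-j}Y_k$. By this and \eqref{sob}, the $L^{6/5}$ norm of $u\cdot\nabla u$ over $\{2^j<|u|\le2^{j+1}\}$ is at most
$$2^{j+1}D_j^{1/2}V_j^{1/3}\lesssim D_j^{1/2}D_{j-1}^{1/2}V_j^{1/6}\lesssim2^{-j/3}Y_k^{1/6}(D_j+D_{j-1}).$$
Multiplying by $\|Qw\|_6$ and summing over $j\ge k$, we again get at most a multiple of $(2^kY_k)^{1/3}M_k$.
\end{proof}

The next lemma says that dissipation above the level $2^k$ has to be paid for by dissipation near this level.

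\begin{lemma}\label{toll}
Let $J$ be an interval with $5J\subset(0,\infty)$, let $k\in\Z$ and $d:=\int_{5J}M_k$. Then
$$\operatorname*{ess\,sup}_{3J}Y_k+\int_{3J}H_k\lesssim d+2^{-4k}|J|^{-3}d^3+2^{k/2}d^{3/2}.$$
\end{lemma}
\begin{proof}
Choose a good time $s$ in the left component of $5J\setminus3J$ with $M_k(s)\le d/|J|$, and let $b$ be the right endpoint of $3J$. Put
$$a:=2^{-4k}|J|^{-3}d^3,\qquad y_j:=\operatorname*{ess\,sup}_{(s,b)}Y_j,\qquad y:=\sup_{j\le k}2^{10(j-k)}y_j .$$
Then $y<\infty$, since the energy is bounded. Let $j\le k$. By \eqref{elem} and \eqref{YM}, we have $X_j(s)\lesssim2^{10(k-j)}a$ and $\int_s^bM_j\le4^{k-j}d$. So \eqref{bal} yields
\begin{equation}\label{rec}
y_{j+2}+\int_s^b\sum_{i>j}D_i\lesssim2^{10(k-j)}a+2^{5(k-j)}(2^ky)^{1/3}d .
\end{equation}
Multiplying by $2^{10(j-k)}$ and taking the supremum, we get $y\lesssim a+(2^ky)^{1/3}d$. By Young's inequality, both $y$ and $(2^ky)^{1/3}d$ are at most a multiple of $a+2^{k/2}d^{3/2}$. The assertion now follows from \eqref{rec} with $j=k$ and from \eqref{elem}.
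\end{proof}

\begin{lemma}\label{epsreg}
There is an absolute constant $\ep_0>0$ with the following property. If an interval $J$ meets $\Sigma(u)$, $3J\subset(0,\infty)$ and $1\le4^k|J|<4$, then
\begin{equation}\label{heavy}
\int_{3J}H_k\ge\ep_0\,2^{5k}|J|^3 .
\end{equation}
\end{lemma}
\begin{proof}
Replacing $u$ by $2^{-k}u(2^{-k}x,4^{-k}t)$, we can suppose that $k=0$. Let $t_0\in J\cap\Sigma(u)$ and suppose that \eqref{heavy} fails. Then $\int_{t_0-1}^{t_0+1}H_0\le\ep:=64\ep_0$, and we may assume $\ep\le1$. By Lemma~\ref{toll}, $Y_0\lesssim\ep$ almost everywhere in $(t_0-\frac35,t_0+\frac35)$. Choose a good time $s\in(t_0-\frac35,t_0)$ with $H_0(s)\lesssim\ep$, and put $I:=(s,t_0+\frac35)$.

For $n\ge1$ consider
$$X:=\sum_{k=0}^n2^{3k/2}X_k,\qquad W:=\sum_{k=0}^n2^{3k/2}\sum_{j>k}D_j .$$
By \eqref{YM}, $X(s)\lesssim\ep^3$. By \eqref{elem}, $2^kY_k\lesssim X+\ep$ almost everywhere in $I$ for $0\le k\le n$. The coefficient of $D_j$ in $\sum_{k=0}^n2^{3k/2}M_k$ is at most a multiple of $4^j$ if $j\le0$, and of $2^{3\min(j,n)/2}$ if $j\ge1$. So this sum is at most a multiple of $M_0+W$. Hence \eqref{bal} gives, for good $t\in I$,
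$$X(t)\le\widetilde X(t):=X(s)+\int_s^t\Big(C(X+\ep)^{1/3}(M_0+W)-2W\Big),$$
where $C$ is absolute. The function $\widetilde X$ is continuous.

Choose $\delta>0$ with $C(2\delta)^{1/3}\le1$, and let $\ep\le\delta$. If $\widetilde X\le\delta$ on $[s,t]$, then $\widetilde X(t)\le X(s)+\int_IM_0\lesssim\ep$. So, if $\ep_0$ is small enough, $\widetilde X$ never reaches $\delta$ in $I$. Letting $n\to\infty$, we see that $\sum_{k\ge0}2^{3k/2}Y_{k+2}$ is essentially bounded in $I$. Thus $u\in L^\infty(I;L^{7/2})$, which contradicts Fact~\ref{serrin}.
\end{proof}

\begin{proposition}\label{nec}
Let $u$ be a Leray--Hopf solution or an NSI solution, and let $\emptyset\ne K\subset\Sigma(u)$ be compact. Then $T(K)<\infty$.
\end{proposition}
\begin{proof}
Choose $n_0$ with $3\cdot2^{-n_0}<\min K$ and put $\DD:=\bigcup_{n\ge n_0}\DD_n(K)$. Then $5J\subset(0,\infty)$ for $J\in\DD$. Call $J\in\DD$ \emph{$k$-heavy} if \eqref{heavy} holds. Let $k(J)$ be the largest $k$ such that $J$ is contained in a $k$-heavy member of $\DD$. By \eqref{elem} and Lemma~\ref{epsreg}, this number exists and
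\begin{equation}\label{re}
4^{k(J)}|J|\ge1 .
\end{equation}
Clearly $k(J')\ge k(J)$ if $J'\subset J$.

If $J$ is $k$-heavy, then one of the three terms on the right-hand side in Lemma~\ref{toll} is at least a multiple of $2^{5k}|J|^3$. In each of the three cases,
\begin{equation}\label{pay}
8^k|J|^2\lesssim\int_{5J}M_k\qquad\text{if $J$ is $k$-heavy and $4^k|J|\ge1$.}
\end{equation}

We define
$$E(J):=\sum_{J'\in\DD,\ J'\subset J}8^{k(J')}|J'|^2$$
and claim that
\begin{equation}\label{pack}
E(J)\lesssim2^{5k(J)}|J|^3 .
\end{equation}
Fix $J$ and write $k:=k(J)$. The squares of the lengths of all dyadic subintervals of a dyadic interval $L$ add up to $2|L|^2$. So the terms with $k(J')=k$ contribute at most $2\cdot8^k|J|^2$, which is at most $2\cdot2^{5k}|J|^3$ by \eqref{re}.

For $i>k$, let $\mathcal F$ be the family of maximal intervals $L\in\DD$ with $L\subset J$ and $k(L)=i$. They are disjoint, and finite in number by \eqref{re}. Each of them is a proper subinterval of $J$, so $5L\subset3J$. Each of them is also $i$-heavy. Indeed, an $i$-heavy $L'\in\DD$ containing $L$ has $k(L')=i$, so it is contained in $J$, and $L'=L$ by maximality.

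By Vitali's covering lemma, there is $\mathcal F'\subset\mathcal F$ such that the intervals $5L$, $L\in\mathcal F'$, are disjoint and each member of $\mathcal F$ lies in $15L$ for some $L\in\mathcal F'$. By \eqref{re} and \eqref{pay}, the terms with $k(J')=i$ therefore contribute at most
$$2\cdot8^i\sum_{L\in\mathcal F}|L|^2\le2\cdot8^i\sum_{L\in\mathcal F'}(15|L|)^2\lesssim\int_{3J}M_i .$$
The sum of these integrals over $i>k$ is $\int_{3J}H_{k+1}$. This is less than $\ep_02^{5(k+1)}|J|^3$, because $J$ is not $(k+1)$-heavy. So \eqref{pack} holds.

By \eqref{pack},
$$E(J)^{3/5}|J|^{1/5}\lesssim8^{k(J)}|J|^2=E(J)-\sum_{J'\in\CC(J)}E(J').$$
Thus $E$ is a $c$-budget for some $c>0$, and Lemma~\ref{equiv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LH} and of Theorem~\ref{gauge}(i)]
Theorem~\ref{LH} is contained in Proposition~\ref{nec}. The set $\Sigma(u)$ is closed in $(0,\infty)$, so it is a countable union of compact sets. If $I_\omega=\infty$, each of them is $\HH^\omega$-null by Proposition~\ref{nec} and Lemma~\ref{cantor}(i).
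\end{proof}

\section{Results on optimality}

Our solutions will keep their energy in a fixed sequence of overlapping rings which shrink to the origin. Let $\eta(s):=\exp(-1/(1-s^2))$ for $|s|<1$ and $\eta(s):=0$ otherwise. Put $\lambda(x):=-\log_2|x|$ and
$$\vf_k(x):=c_0\,|x|^{-3/2}\,\eta(\lambda(x)-k)\,\eta(2x_3/|x|),\qquad k\in\Z,$$
where $c_0$ is such that $\int\vf_k^2=1$. Then $\vf_k(x)=2^{3k/2}\vf_0(2^kx)$, the support of $\vf_k$ misses the axis, and at most two of the $\vf_k$ are nonzero at any point.

We will use only the rings with $k\ge k_0$, for some $k_0\in\Z$. Given $k_0$, put
$$R:=2^{2-k_0},\qquad f(x):=\rho^3\eta(|x|/R).$$
The field $fe_\vt$ is smooth, and $f>0$ on the supports of all $\vf_k$, $k\ge k_0$. Write
$$\LL(g):=g\Delta g-\tfrac12|\nabla g|^2-\rho^{-2}g^2 .$$

\begin{lemma}\label{edge}
There are an absolute constant $C_1>0$ and a constant $C_R>0$ such that $\LL(\vf_k)\ge-C_14^k\vf_k^2$ and $\LL(f)\ge-C_Rf^2$.
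\end{lemma}
\begin{proof}
If $g=e^{-G}$, then $\LL(g)=g^2(\frac12|\nabla G|^2-\Delta G-\rho^{-2})$. Consider
$$G_1:=(1-\lambda^2)^{-1},\qquad G_2:=(1-4x_3^2/|x|^2)^{-1},\qquad G_3:=(1-|x|^2/R^2)^{-1},$$
the first two on $\{\vf_0>0\}$ and the last one on $B(0,R)$. There are constants $c,C>0$ such that $|\Delta G_j|\le CG_j^3$, and $|\nabla G_j|^2\ge cG_j^4$ wherever $G_j$ is large.

For $g=\vf_0$, the function $G-G_1-G_2$ has bounded derivatives, $\nabla G_1\perp\nabla G_2$, and $\rho^{-2}$ is bounded. This gives the first inequality for $k=0$, and the general case follows by scaling. For $g=f$ we have $G=G_3-3\log\rho$, and
$$\tfrac12|\nabla G|^2-\Delta G-\rho^{-2}=\tfrac72\rho^{-2}+\tfrac12|\nabla G_3|^2-\Delta G_3-6R^{-2}G_3^2$$
is bounded from below.
\end{proof}

The following lemma allows us to move energy from one ring to the next without loss.

\begin{lemma}\label{pairs}
For each $i\in\{0,1\}$ there is a finite family $\mathcal Z_i$ of pairs $(y,z)\in\PP\times\PP$ such that
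$$\sum_{(y,z)\in\mathcal Z_i}y\cdot\nabla q(z)=\vf_0^2-\vf_1^2 .$$
In each pair, $y$ and $z$ have disjoint supports, $|y|+|\nabla y|\lesssim\vf_0+\vf_1$ and $|z|+|\nabla z|\lesssim\vf_i$.
\end{lemma}
\begin{proof}
Put $\Theta(s):=\int_{s-1}^s\eta^2$ and
$$Z(x):=-c_0^2(\log2)\,\Theta(\lambda(x))\,\eta(2x_3/|x|)^2\,|x|^{-3}x .$$
Then $\dv Z=\vf_0^2-\vf_1^2$. Each derivative of $\eta^2$ is bounded by a multiple of $\eta$. Also $\Theta(s)\lesssim\eta(s)+\eta(s-1)$, since $\eta$ is monotone on both sides of $0$. Hence $Z$ and its derivatives up to order two are bounded by a multiple of $\vf_0+\vf_1$.

Let $x_0$ be a point of the support of $Z$. By Lemma~\ref{span}, there are $z_1,z_2\in\PP$ supported in $\{\vf_i>0\}$ and an axisymmetric neighbourhood $U$ of $x_0$, disjoint from their supports and from the axis, on which $\nabla q(z_1)$ and $\nabla q(z_2)$ are independent. On $U$, the divergence-free fields $\nabla\vt\times\nabla q(z_j)$, $j=1,2$, form a basis of $e_\vt^\perp$. So, for an axisymmetric $\chi\in C_c^\infty(U)$, we can write
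$$\chi Z=\sum_{j=1}^2\psi_j\,\nabla\vt\times\nabla q(z_j),$$
where the $\psi_j$ are axisymmetric and depend linearly on $\chi Z$, with smooth coefficients. For $y_j:=\nabla\psi_j\times\nabla\vt$ we get $\dv(\chi Z)=\sum_jy_j\cdot\nabla q(z_j)$. It remains to let $\chi$ run through a finite partition of unity on the support of $Z$.
\end{proof}

\begin{definition}\label{casc}
Let $\theta,\Lambda>0$. A \emph{cascade} on an interval $[a,b]\subset[0,\infty)$ consists of nonnegative functions $A_k\in C^1[a,b]$ and functions $\Pi_k\in C[a,b]$, $k\in\Z$, such that $A_k=0$ for $k<k_0$ and for all large $k$, and
\begin{gather}
A_k'\le\Pi_{k-1}-\Pi_k-\Lambda4^kA_k,\label{c1}\\
|\Pi_k|\le\theta^3\,2^{5k/2}\sqrt{A_kA_{k+1}(A_k+A_{k+1})}.\label{c2}
\end{gather}
Its \emph{energy density} is
$$h(x,t):=F(x,t)^2+\sum_kA_k(t)\vf_k(x)^2,\qquad\text{where}\quad F(x,t):=e^{-(C_R+1)t}f(x).$$
\end{definition}

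We think of $A_k$ as the energy in ring $k$ and of $\Pi_k$ as the flux from ring $k$ to ring $k+1$. A finite sum of cascades is a cascade, because the function $\sqrt{AB}$ of the pair $(A,B)$ is superadditive and $\sqrt{A+B}$ is monotone.

For $u=u[v,h]$ as in \eqref{uvh}, the right-hand side of \eqref{nsi} equals
$$\NN[v,h]:=2u\cdot\Delta u-v\cdot\nabla(h+2p).$$

\begin{lemma}\label{average}
There are absolute constants $\theta,\Lambda>0$ with the following property. Let $h$ be the energy density of a cascade on $[a,b]$, and let $\Omega$ be the union of the supports of those $\vf_k$ for which $A_k\not\equiv0$. Then there are $v^1(t),\dots,v^m(t)\in\PP$, supported in $\Omega$ and continuous in $t$ together with all spatial derivatives, such that $|v^j|^2\le h/16$,
\begin{gather}
\partial_th\le\frac1m\sum_{j=1}^m\NN[v^j,h]-2F^2,\label{av}\\
\|\nabla u[v^j,h]\|_2^2\le C_R\|F\|_2^2+\Lambda\sum_k4^kA_k .\label{dis}
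\end{gather}
\end{lemma}
\begin{proof}
For a field $y$ write $y^k(x):=2^{3k/2}y(2^kx)$. Put
$$\alpha_k:=\theta^{-2}2^{-5k/2}\frac{\Pi_k}{A_k+A_{k+1}},$$
with $\alpha_k:=0$ where the denominator vanishes. By \eqref{c2}, $|\alpha_k|\le\theta\min(\sqrt{A_k},\sqrt{A_{k+1}})$. In particular, $\alpha_k$ is continuous.

For each $k$ with $A_kA_{k+1}\not\equiv0$, each $i\in\{0,1\}$ and each $(y,z)\in\mathcal Z_i$, consider the random field
\begin{equation}\label{piece}
\xi\,\alpha_k\,y^k+\xi'\,\theta\sqrt{A_{k+i}}\,z^k .
\end{equation}
Here $(\xi,\xi')$ is drawn uniformly from the list $(1,1)$, $(1,-1)$, $(-1,0)$, $(-1,0)$, independently for different fields. Let $v$ be the sum of all the fields \eqref{piece}, and let $v^1,\dots,v^m$ be its equally likely outcomes. By Lemma~\ref{pairs}, $|v|\lesssim\theta\sum\sqrt{A_k}\vf_k$ and $|\nabla v|\lesssim\theta\sum2^k\sqrt{A_k}\vf_k$. So we can fix $\theta$ such that
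\begin{equation}\label{vsmall}
|v|^2\le\frac h{16},\qquad|\nabla v|^2\le\sum_k4^kA_k\vf_k^2 .
\end{equation}
The field $u=u[v,h]$ is smooth, since $F>0$ on $\Omega$ and $u=Fe_\vt$ off $\Omega$.

We first compute the mean of the transport term. The fields \eqref{piece} are independent and have mean zero. So the terms of \eqref{press} which are linear in $v$ have mean zero, and in the cubic term $v\cdot\nabla q(v)$ only the interaction of each field \eqref{piece} with itself survives. The means of $\xi^3$, $\xi'^3$ and $\xi'\xi^2$ vanish, and that of $\xi\xi'^2$ is $\frac12$. Since $y$ and $z$ have disjoint supports, the mean of $v\cdot\nabla(h+2p)$ is
\begin{equation}\label{mean}
\sum_k\sum_{i=0}^1\theta^2\alpha_kA_{k+i}\sum_{(y,z)\in\mathcal Z_i}y^k\cdot\nabla q(z^k)=\sum_k\Pi_k(\vf_k^2-\vf_{k+1}^2).
\end{equation}
Here we used that, by scaling, the innermost sum equals $2^{5k/2}(\vf_k^2-\vf_{k+1}^2)$.

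Next we estimate the viscous term. Put $g^2:=|\nabla F|^2+\sum A_k|\nabla\vf_k|^2$. With $s$ as in \eqref{uvh}, we have $s|\nabla s|\le\sqrt h\,(g+\frac14|\nabla v|)$ and $s^2\ge\frac{15}{16}h$. Hence $|\nabla s|^2\le\frac32g^2+|\nabla v|^2$. Since $u\cdot\Delta u=\frac12\Delta h-|\nabla u|^2$, we obtain from \eqref{grad}, \eqref{vsmall} and Lemma~\ref{edge}
\begin{equation}\label{visc}
u\cdot\Delta u\ge\LL(F)+\sum_kA_k\LL(\vf_k)-2|\nabla v|^2\ge-C_RF^2-\frac\Lambda2\sum_k4^kA_k\vf_k^2,
\end{equation}
where $\Lambda:=2C_1+4$. Now \eqref{av} follows from \eqref{c1}, \eqref{mean} and \eqref{visc}, and \eqref{dis} follows by integrating \eqref{visc}.
\end{proof}

From now on, $\theta$ and $\Lambda$ have these values. We remove the average in \eqref{av} by rapid switching, as in \cite{Sc2}.

\begin{proposition}\label{real}
Let $h$ be the energy density of a cascade on $[a,b]$. Then there are smooth divergence-free fields $u(t)$, $t\in[a,b]$, supported in $\overline B(0,R)$, such that
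\begin{enumerate}
\item[(a)] $h/2\le|u|^2\le2h$, and $|u|^2=h$ for $t=a$ and $t=b$;
\item[(b)] $\|\nabla u\|_2^2\le e^{-t}+C_R\|F\|_2^2+\Lambda\sum_k4^kA_k$;
\item[(c)] for each nonnegative $\zeta\in C_c^\infty(\R^3\times\R)$,
$$\Big[\int|u|^2\zeta\Big]_a^b+2\int_a^b\!\!\int|\nabla u|^2\zeta\le\int_a^b\!\!\int\Big(|u|^2(\partial_t\zeta+\Delta\zeta)+(|u|^2+2p)u\cdot\nabla\zeta\Big).$$
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\Omega$ and $v^j$ from Lemma~\ref{average}, and put $r^j:=\NN[v^j,h]-\frac1m\sum_i\NN[v^i,h]$. These functions are axisymmetric, supported in $\Omega$, and continuous in $t$ together with all spatial derivatives. Their sum is zero.

Divide $[a,b]$ into $n$ equal cycles, and each cycle into $m$ equal parts. For $t\in[a,b]$, let $j(t)\in\{1,\dots,m\}$ be the number of the current part and $\bar t$ the beginning of the current cycle. Put
$$w(x,t):=\int_a^tr^{j(s)}(x,\bar s)\,ds,\qquad u(t):=u\big[v^{j(t)}(t),\,h(t)+w(t)\big].$$
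The function $w$ is supported in $\Omega$ and vanishes at the ends of all cycles. As $n\to\infty$, both $w$ (with each spatial derivative) and $\partial_tw-r^{j(t)}$ tend to $0$ uniformly.

On $\Omega\times[a,b]$, the function $F$ has a positive lower bound, and $h-|v^j|^2\ge\frac{15}{16}F^2$. So, for large $n$, the field $u$ is well defined and (a), (b) hold. By \eqref{press}, the difference $\NN[v^j,h+w]-\NN[v^j,h]$ is supported in $\Omega$ and tends to $0$ uniformly. For large $n$, the errors are therefore absorbed by the term $-2F^2$ in \eqref{av}, and
$$\partial_t(h+w)\le\NN[v^{j(t)},h+w]$$
for all but finitely many $t$. Since $|u|^2=h+w$ is Lipschitz in $t$, we obtain (c) by multiplying by $\zeta$ and integrating.
\end{proof}

It remains to spend a budget. We describe cascades by means of parcels. A \emph{parcel of depth $l$} is an amount of energy which decays as a multiple of $e^{-\Lambda4^lt}$ and stays in the rings with index at most $l$. A parcel resting in one ring is a cascade with zero flux.

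Consider a group of parcels of depths at least $k+1$, with total energy $e(t)$, which lies in one of the rings $k$, $k+1$. We can \emph{move} it to the other ring during an interval $[t_1,t_1+\delta]$. For this, let $\gamma:=\pi(t-t_1)/(2\delta)$, put $e\cos^2\gamma$ in the old ring and $e\sin^2\gamma$ in the new one, and set $\Pi_k:=\pm e\,(\sin^2\gamma)'$ according to the direction. Then \eqref{c1} holds and $|\Pi_k|=\frac\pi\delta\sqrt{A_kA_{k+1}}$. So this is a cascade provided that
\begin{equation}\label{move}
\delta\ge\pi\theta^{-3}2^{-5k/2}(\min e)^{-1/2}.
\end{equation}
At any moment, the energy resting in a ring can be divided into new parcels, or discarded. Neither operation increases any $A_k$.

Put $\Gamma:=400^2\theta^{-6}$, $C_2:=\Lambda(32\Gamma)^{2/5}$ and $c:=\max(32C_2,1)$. Given a $c$-budget $E$ and an interval $J$ in its domain, define the integer $l(J)$ and the time $s_J$ by
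\begin{equation}\label{lJ}
\Gamma\le2^{5l(J)}|J|^2E(J)<32\Gamma,\qquad s_J:=\min J-2|J| .
\end{equation}
If $J'\in\CC(J)$, then $l(J')\ge l(J)$ and $|J|\le s_{J'}-s_J\le3|J'|$.

\begin{lemma}\label{deliver}
Suppose that the energy $E(J)$ rests in ring $l(J)$ at time $s_J$. By finitely many of the above operations we can provide, for each $J'\in\CC(J)$, a separate parcel which rests in ring $l(J')$ and has energy $E(J')$ at time $s_{J'}$.
\end{lemma}
\begin{proof}
Write $E:=E(J)$, $l:=l(J)$ and $g:=E^{3/5}|J|^{1/5}$. By \eqref{bud}, $g\le E/c$. By \eqref{lJ} and \eqref{low}, each $L$ in the domain of the budget satisfies
\begin{equation}\label{rate}
\Lambda4^{l(L)}|L|\le C_2\,|L|^{1/5}E(L)^{-2/5}\le\tfrac1{32}.
\end{equation}
A light parcel cannot move fast enough by itself, so we send it with an escort. We make one trip for each child, beginning with the child of smaller budget if there are two.

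The trip for $J'$ starts at a time $t_1$ with an energy $e\le E$ in ring $l$. Let $n:=l(J')-l$. Split off the \emph{load}, a parcel of depth $l(J')$ and energy
$$e':=E(J')\exp\big(\Lambda4^{l(J')}(s_{J'}-t_1)\big).$$
Divide the rest into \emph{escorts} of depths $l,\dots,l+n$, so that those of depth at least $l+j$ have total energy $16^{-j}(e-e')$. For $j=1,\dots,n$ in turn, move the load together with the escorts of depth at least $l+j$ from ring $l+j-1$ to ring $l+j$. The load then rests until the time $s_{J'}$.

If this is the last trip, discard the escorts. Otherwise, for $j=n,\dots,1$ in turn, move the escorts of depth at least $l+j$ from ring $l+j$ back to ring $l+j-1$, and start the second trip with all the energy of the escorts.

To each move with index $j$ we allot the time
$$\delta_j:=16\pi\theta^{-3}2^{-j/2}(2^{5l}E)^{-1/2}\le\frac{16\pi}{400}\,2^{-j/2}|J| .$$
Since $3\sum_{j\ge1}\delta_j<|J|$, all moves are over before the time $s_J+|J|$. We have to check that there is enough energy and that \eqref{move} holds.

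By \eqref{rate} for $L=J'$, each parcel keeps at least half of its energy, and
$$e'-E(J')\le6C_2E(J')^{3/5}|J'|^{1/5}\le6C_2g .$$
By \eqref{rate} for $L=J$, the escorts of one trip lose at most $\sum_{j\ge0}16^{-j}E\,\Lambda4^{l+j}|J|\le2C_2g$. So a trip uses up at most $E(J')+8C_2g$, and by \eqref{bud} there is enough energy for all loads.

If there are two trips, then the first one has $E(J')\le E/2$, while $8C_2g\le E/4$. So its escorts have total energy at least $E/4$ throughout. In all cases, each group moved with index $j$ thus has energy at least $16^{-j}E/8$. For this energy and $k=l+j-1$, the right-hand side of \eqref{move} is exactly $\delta_j$.
\end{proof}

\begin{proposition}\label{konstr}
Let $\emptyset\ne K\subset(0,\infty)$ be compact and $T(K)<\infty$. Then there is an NSI solution $u$ with $\Sigma(u)=K$. The fields $u(t)$ are supported in a fixed ball and are smooth for $t\notin K$.
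\end{proposition}
\begin{proof}
Choose $n_0$ with $3\cdot2^{-n_0}<\min K$, so that all the times $s_J$ will be positive. By Lemma~\ref{equiv}, there is a $c$-budget $E$ starting at generation $n_0$. Let $k_0$ be the minimum of $l(J)$ over $\DD_{n_0}(K)$.

For each $J\in\DD_{n_0}(K)$, place at time $0$ in ring $l(J)$ a parcel of depth $l(J)$ which has energy $E(J)$ at time $s_J$. Then perform the procedure of Lemma~\ref{deliver} for every $J$ of generation at least $n_0$, each time using the parcel provided for $J$. Let $A_k$ and $\Pi_k$ be the sums of all contributions. Let $A_k^n$ and $\Pi_k^n$ be the sums obtained if we stop with generation $n$ and discard the parcels at the moments when they would be handed to generation $n+1$.

The functions $A_k^n,\Pi_k^n$ form cascades between finitely many break times, and no $A_k^n$ jumps upwards at a break time. Summing \eqref{c1} over $k$, we get
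\begin{equation}\label{apriori}
\sum_kA_k^n(t)+\Lambda\int_0^t\sum_k4^kA_k^n\le\sum_kA_k(0),\qquad t>0 .
\end{equation}
By monotone convergence, the same holds for the functions $A_k$.

The procedure for $J$ takes place within distance $3|J|$ of $K$. So only finitely many procedures are active on any compact set disjoint from $K$. Hence $[0,\infty)\setminus K$ is a locally finite union of nonoverlapping compact intervals $I_1,I_2,\dots$, on each of which $A_k,\Pi_k$ (with one-sided limits at the endpoints) form a cascade. Define $u$ on each $I_i$ by Proposition~\ref{real}. Since $K$ is null by Lemma~\ref{chain}, $u$ is defined almost everywhere. It belongs to the energy class by (a), (b) and \eqref{apriori}.

To prove \eqref{nsi}, let $\zeta\ge0$ be a test function supported in $\R^3\times(0,t_*)$. Given $N$, put $U_N:=(0,t_*)\setminus(I_1\cup\dots\cup I_N)$, and choose $n$ such that no procedure of generation greater than $n$ is active on $I_1\cup\dots\cup I_N$. Define $u_N$ as $u$ on $I_1\cup\dots\cup I_N$. On $U_N$, define it by applying Proposition~\ref{real} to $A_k^n,\Pi_k^n$ on finitely many intervals.

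Adding the inequalities (c), and using (a) and the absence of upward jumps, we see that $u_N$ satisfies \eqref{nsi} when tested with $\zeta$. By \eqref{apriori}, the fields $u_N$ are bounded in the energy class on $(0,t_*)$. Since $\|u_N\|_3^3\lesssim\|u_N\|_2^{3/2}\|\nabla u_N\|_2^{3/2}$, the times in $U_N$ contribute to the right-hand side of (c) at most
$$C\int_{U_N}\big(\|u_N\|_2^2+\|u_N\|_3^3\big)\,dt\le C'\big(|U_N|+|U_N|^{1/4}\big),$$
where $|U_N|$ is the measure of $U_N$ and the constants do not depend on $N$. Their contribution to the term with $|\nabla u_N|^2$ is nonnegative. As $|U_N|\to0$, we obtain \eqref{nsi} for $u$.

By (a), $u$ is bounded near each time outside $K$. Let $t_0\in K$, and let $J$ be a dyadic interval of generation at least $n_0$ containing $t_0$. On a right neighbourhood of $s_J$ we have $A_{l(J)}\ge E(J)/2$. For almost all $t$ in this neighbourhood, (a), \eqref{lJ} and \eqref{low} give
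$$\|u(t)\|_\infty^2\gtrsim8^{l(J)}E(J)\gtrsim|J|^{-6/5}E(J)^{2/5}\ge|J|^{-1}.$$
Since $s_J\to t_0$ as $|J|\to0$, we conclude that $t_0\in\Sigma(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
The implication (i)$\implies$(ii) is trivial. Proposition~\ref{nec} gives (ii)$\implies$(iii), and Proposition~\ref{konstr} gives (iii)$\implies$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauge}(ii)]
Apply Theorem~\ref{char} to the set $K_\omega$ from Lemma~\ref{cantor}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lengths}]
If $\Sigma(u)$ is compact and nonempty, then it is a $\BT$ set by Theorem~\ref{char} and Lemma~\ref{chain}. Conversely, let $\sum\sqrt{a_n}<\infty$. The gaps of the set $K$ from Lemma~\ref{mono} have lengths $a_1,a_2,\dots$, and $K=\Sigma(u)$ for some NSI solution $u$ by Theorem~\ref{char}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCV} T. Buckmaster, M. Colombo, V. Vicol, \emph{Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, arXiv:1809.00600.

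\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{Ca} L. Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, Princeton, 1967.

\bibitem{CL} H. J. Choe, J. L. Lewis, \emph{On the singular set in the Navier--Stokes equations}, J. Funct. Anal. \textbf{175} (2000), 348--369.

\bibitem{FS} C. Fefferman, E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Fe} S. Ferry, \emph{When $\varepsilon$-boundaries are manifolds}, Fund. Math. \textbf{90} (1976), 199--210.

\bibitem{KP} N. H. Katz, N. Pavlovi\'c, \emph{Finite time blow-up for a dyadic model of the Euler equations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 695--708.

\bibitem{LR} Z. Lei, X. Ren, \emph{Quantitative partial regularity of the Navier--Stokes equations and applications}, Adv. Math. \textbf{445} (2024), 109654.

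\bibitem{Le} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{Oz1} W. S. O\.za\'nski, \emph{On weak solutions to the Navier--Stokes inequality with internal singularities}, arXiv:1709.00602.

\bibitem{Oz2} W. S. O\.za\'nski, \emph{Weak solutions to the Navier--Stokes inequality with arbitrary energy profiles}, arXiv:1809.02109.

\bibitem{OzB} W. S. O\.za\'nski, \emph{The Partial Regularity Theory of Caffarelli, Kohn, and Nirenberg and its Sharpness}, Birkh\"auser, Cham, 2019.

\bibitem{OP} W. S. O\.za\'nski, B. C. Pooley, \emph{Leray's fundamental work on the Navier--Stokes equations: a modern review of ``Sur le mouvement d'un liquide visqueux emplissant l'espace''}, arXiv:1708.09787.

\bibitem{RZ} J. Rataj, L. Zaj\'\i\v cek, \emph{Smallness of the set of critical values of distance functions in two-dimensional Euclidean and Riemannian spaces}, Mathematika \textbf{66} (2020), 297--324.

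\bibitem{RRS} J. C. Robinson, J. L. Rodrigo, W. Sadowski, \emph{The Three-Dimensional Navier--Stokes Equations}, Cambridge University Press, Cambridge, 2016.

\bibitem{RS} J. C. Robinson, W. Sadowski, \emph{Decay of weak solutions and the singular set of the three-dimensional Navier--Stokes equations}, Nonlinearity \textbf{20} (2007), 1185--1191.

\bibitem{Sc1} V. Scheffer, \emph{Turbulence and Hausdorff dimension}, in: Turbulence and Navier--Stokes Equations, Lecture Notes in Math. 565, Springer, Berlin, 1976, 174--183.

\bibitem{Sc2} V. Scheffer, \emph{A solution to the Navier--Stokes inequality with an internal singularity}, Comm. Math. Phys. \textbf{101} (1985), 47--85.

\bibitem{Sc3} V. Scheffer, \emph{Nearly one dimensional singularities of solutions to the Navier--Stokes inequality}, Comm. Math. Phys. \textbf{110} (1987), 525--551.

\bibitem{Ta} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. \textbf{29} (2016), 601--674.

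\bibitem{Va} A. F. Vasseur, \emph{A new proof of partial regularity of solutions to Navier--Stokes equations}, NoDEA Nonlinear Differential Equations Appl. \textbf{14} (2007), 753--785.

\end{thebibliography}

\end{document}
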